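\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\leq\leqslant
\let\geq\geqslant
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of decay of correlations in finite Abelian lattice gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Forsstr\"om's bound on the covariance of local functions in finite Abelian lattice gauge theory on \( \mathbb{Z}^4 \) at large inverse coupling strength. Two independent copies of the model are revealed only until the revealed part satisfies the Bianchi identity, and the bound follows by induction on the support of one of the functions. No paths are counted and no cluster expansion is used. The constant \( 30 \), which governs both the range of validity and the rate of decay, improves to \( 11 \). Our bound has a factor for the size of one support. This factor is present in the original proof but missing from the original statement, and we show that the statement is false without it.
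\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Exponential decay of correlations is the lattice counterpart of a mass gap, and gauge theories with a finite structure group are among the few for which it is known at weak coupling. For finite Abelian groups it was first obtained by cluster expansions, see Seiler~\cite{seiler} and Borgs~\cite{borgs}. Chatterjee~\cite{chatterjee} treated the group \( \mathbb{Z}_2 \) by duality. Forsstr\"om~\cite{forsstrom} gave a probabilistic proof for finite Abelian groups, with explicit constants and with an exponent which measures the least number of frustrated plaquettes needed to join the two observables. Later, Adhikari and Cao~\cite{ac} proved exponential decay for finite non-Abelian groups, and Duncan and Schweinhart~\cite{ds} studied Wilson loop covariances in Potts lattice gauge theory through the plaquette random cluster model.

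The purpose of this paper is to give a simpler proof of the covariance bound in~\cite[Theorem~1.1]{forsstrom}. Apart from the Poincar\'e lemma for a box, the proof is self-contained.

\subsection{Lattice gauge theories with Wilson action}

A box \( B \) is the intersection of \( \mathbb{Z}^4 \) with a product of four bounded intervals. Let \( E_B \) and \( P_B \) be the sets of edges and plaquettes with all corners in \( B \), each taken once, with its positive orientation. Fix a non-trivial finite Abelian group \( G \) and a faithful, irreducible and unitary representation \( \rho \) of \( G \).

For \( \sigma \in G^{E_B} \) and \( p \in P_B \), let \( (d\sigma)_p \) be the signed sum of \( \sigma \) around \( p \). The elements of
\[
    \Sigma_{P_B} \coloneqq \{ d\sigma \colon \sigma \in G^{E_B} \}
\]
are called \emph{plaquette configurations}. For \( \beta \geq 0 \), lattice gauge theory on \( B \) with free boundary conditions is the probability measure
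\begin{equation}\label{eq: measure}
    \mu_{B,\beta}(\sigma) \propto \exp \Bigl( 2\beta \sum_{p \in P_B} \Re \tr \rho\bigl( (d\sigma)_p \bigr) \Bigr), \qquad \sigma \in G^{E_B}.
\end{equation}
This is the measure of~\cite{forsstrom}, where the action is summed over both orientations of each plaquette. A function on \( \Sigma_{P_B} \) \emph{depends only on} \( P \subseteq P_B \) if it takes equal values at configurations which agree on \( P \).

\subsection{A distance between sets}

Call two plaquettes adjacent if they are faces of a common 3-cell, and write \( \supp \omega \coloneqq \{ p \in P_B \colon \omega_p \neq 0 \} \). For \( p,q \in P_B \), define
\begin{equation}\label{eq: dist}
    \begin{split}
    \dist_B(p,q) \coloneqq \min \bigl\{ |\supp \omega| + |\supp \omega'| \colon{}& \omega,\omega' \in \Sigma_{P_B}, \text{ and \( p,q \) lie in the same} \\
    &\text{connected component of } \supp \omega \cup \supp \omega' \bigr\},
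    \end{split}
\end{equation}
with \( \min \emptyset = \infty \). The distance from a plaquette to a set, or between two sets, is the minimum over their elements. Note that \( \dist_B \geq 1 \).

This is the distance used in~\cite{forsstrom}, where supports are counted with both orientations and then halved. The one difference is that \( \dist_B(p,p) \) is set to zero there, which can only weaken the bounds below.

\subsection{Preliminary notation}

For \( g \in G \), put
\[
    \phi_\beta(g) \coloneqq e^{\beta \Re (\tr \rho(g) - \tr \rho(0))}
    \qquad \text{and} \qquad
    \alpha(\beta) \coloneqq \sum_{g \in G \smallsetminus \{0\}} \phi_\beta(g)^2 .
\]
Then \( \phi_\beta(0) = 1 \), and \( \alpha(\beta) \) is positive and tends to zero exponentially fast as \( \beta \to \infty \). When \( 30 \alpha(\beta) < 1 \), the constants of~\cite{forsstrom} are
\[
    C_1 \coloneqq \frac{20}{15^2 (1-5\alpha(\beta))^2} \Bigl[ 1 + \frac{2}{1-30\alpha(\beta)} \Bigr] \geq \frac{4}{15}
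    \qquad \text{and} \qquad C_2 \coloneqq 30 .
\]

\subsection{Main results}

Our main result is the following.

\begin{theorem}\label{theorem: main}
    Let \( B \) be a box in \( \mathbb{Z}^4 \), and let \( \beta \geq 0 \) satisfy \( 11\alpha(\beta) < 1 \). Suppose that \( f_1,f_2 \colon \Sigma_{P_B} \to \mathbb{C} \) depend only on \( P_1 \subseteq P_B \) and \( P_2 \subseteq P_B \) respectively. If \( \sigma \sim \mu_{B,\beta} \), then
    \begin{equation}\label{eq: main}
        \bigl| \Cov \bigl( f_1(d\sigma), f_2(d\sigma) \bigr) \bigr|
        \leq \frac{2}{5} \, \| f_1 \|_\infty \| f_2 \|_\infty \sum_{p \in P_1} \bigl( 11 \alpha(\beta) \bigr)^{\dist_B(p,P_2)} .
    \end{equation}
\end{theorem}

In terms of \( C_1 \) and \( C_2 \), this gives the next statement.

\begin{corollary}[Compare with Theorem~1.1 in~\cite{forsstrom}]\label{corollary: original}
    In the setting of Theorem~\ref{theorem: main}, assume that \( 30\alpha(\beta) < 1 \), and let \( m \coloneqq \min(|P_1|,|P_2|) \). Then
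    \begin{equation}\label{eq: original}
        \bigl| \Cov \bigl( f_1(d\sigma), f_2(d\sigma) \bigr) \bigr|
        \leq m \, C_1 \| f_1 \|_\infty \| f_2 \|_\infty \bigl( C_2 \alpha(\beta) \bigr)^{\dist_B(P_1,P_2)},
    \end{equation}
    and the factor \( m \) can be omitted whenever \( m \leq \frac23 (30/11)^{\dist_B(P_1,P_2)} \). In particular, for any two plaquettes \( p_1 \) and \( p_2 \) in \( B \), of either orientation,
    \begin{equation}\label{eq: plaquettes}
        \bigl| \Cov \bigl( \tr \rho((d\sigma)_{p_1}), \tr \rho((d\sigma)_{p_2}) \bigr) \bigr|
        \leq C_1 (\dim \rho)^2 \bigl( C_2 \alpha(\beta) \bigr)^{\dist_B(p_1,p_2)} .
    \end{equation}
\end{corollary}

Theorem~1.1 in~\cite{forsstrom} asserts~\eqref{eq: plaquettes}, and also~\eqref{eq: original} without the factor \( m \) for all disjoint \( P_1 \) and \( P_2 \). The proof given there yields a factor \( |P_1| \), which appears in \cite[Proposition~7.1]{forsstrom} and is dropped in the last step. By Corollary~\ref{corollary: original}, the bound does hold as printed when one of the sets is a single plaquette, or when the distance is at least logarithmic in \( m \). Our last result shows that it does not hold in general.

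\begin{proposition}\label{proposition: example}
    Let \( G = \mathbb{Z}_2 \), \( \beta \geq 0 \) and \( n \geq 1 \). There are a box \( B \), disjoint sets \( P_1,P_2 \subseteq P_B \), and functions \( f_1,f_2 \colon \Sigma_{P_B} \to \{-1,1\} \), depending only on \( P_1 \) and \( P_2 \) respectively, such that
    \[
        \Cov \bigl( f_1(d\sigma), f_2(d\sigma) \bigr) \geq 1 - \tanh(12\beta)^{2n}.
    \]
    Consequently, for every sufficiently large \( \beta \), the inequality~\eqref{eq: original} without the factor \( m \) fails for some choice of these data.
\end{proposition}

\begin{remark}
    The only geometric input in the proof of Theorem~\ref{theorem: main}, besides the Poincar\'e lemma, is that a 3-cell has six faces. The theorem therefore holds with the same constants in every dimension at least three.
\end{remark}

\begin{remark}
    The ingredients of the proof have the following origins. Comparing two independent copies is the method of~\cite{forsstrom} and~\cite{ac}. It goes back at least to disagreement percolation~\cite{vdb}, and a low temperature version is described in~\cite[Section~7.3]{ghm}. Lemma~\ref{lemma: shift} is the usual Peierls estimate, as in~\cite[Lemmas~2.7 and~3.2]{forsstrom}. Growing a closed form by repairing one violated 3-cell at a time, with at most five choices per step, is the counting method of Forsstr\"om, Lenells and Viklund~\cite{flv} and of~\cite[Lemma~3.3]{forsstrom}. Dumer, Kovalev and Pryadko~\cite{dkp} used the same count for sparse codes. We sum the weights as in the proof of Kraft's inequality. Recursions which follow constraints also appear in the couplings of~\cite{cg,wy}.
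\end{remark}

\begin{remark}
    What we add is to use this growth rule to \emph{partition} the space of pairs of configurations. In~\cite{forsstrom}, the two copies are exchanged outside the full connected cluster of \( P_1 \). Such a cluster can be a chain of many closed forms, so that its probability is estimated by enumerating geodesics, distributing their plaquettes between the two copies, and comparing two distances. The observation here is that symmetry between the copies is restored as soon as the revealed part is closed, whether or not it is a full cluster. All of those steps then become unnecessary.
\end{remark}

\subsection{Structure of the paper}

Section~\ref{sec: preliminaries} sets up notation for pairs of configurations. In Section~\ref{sec: partition} we construct the partition, and in Section~\ref{sec: covariance} we deduce Theorem~\ref{theorem: main} and Corollary~\ref{corollary: original}. Section~\ref{sec: example}, which is independent of these, contains the proof of Proposition~\ref{proposition: example}.

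\section{Preliminaries}\label{sec: preliminaries}

In Sections~\ref{sec: preliminaries}--\ref{sec: covariance}, we fix \( B \) and \( \beta \), and assume that \( \theta \coloneqq 11\alpha(\beta) < 1 \).

\subsection{Closed forms}

Let \( \omega \) be a function from \( P_B \) to an Abelian group. For a 3-cell \( c \) in \( B \), let \( (d\omega)_c \) be the signed sum of \( \omega \) over the six faces of \( c \). We call \( \omega \) \emph{closed} if it satisfies the Bianchi identity \( (d\omega)_c = 0 \) for all such \( c \). The Poincar\'e lemma (see e.g.~\cite[Lemma~2.2]{chatterjee}) states that \( \omega \in G^{P_B} \) belongs to \( \Sigma_{P_B} \) if and only if it is closed.

Since \( \sigma \mapsto d\sigma \) is a homomorphism, its fibres have equal size. Hence, under~\eqref{eq: measure}, the probability that \( d\sigma \) equals a given closed \( \omega \) is proportional to \( \prod_{p} \phi_\beta(\omega_p)^2 \).

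\subsection{The activity of a pair}

A \emph{pair} is an element \( \xi = (\omega,\omega') \) of \( G^{P_B} \times G^{P_B} \), viewed as a single function from \( P_B \) to \( H \coloneqq G \times G \). Thus \( \supp \xi = \supp \omega \cup \supp \omega' \), and \( \xi \) is closed if and only if \( \omega,\omega' \in \Sigma_{P_B} \). Define the size, the activity and the rescaled activity of \( \xi \) by
\[
    \|\xi\| \coloneqq |\supp \omega| + |\supp \omega'|,
    \qquad
    w(\xi) \coloneqq \prod_{p \in P_B} \phi_\beta(\omega_p)^2 \phi_\beta(\omega'_p)^2,
    \qquad
    u(\xi) \coloneqq \theta^{-\|\xi\|} w(\xi).
\]
Both \( w \) and \( u \) equal one at \( \xi = 0 \), and are multiplicative over sums of pairs with disjoint supports. Let \( h\mathbf{1}_q \) be the pair which equals \( h \in H \) at \( q \) and vanishes elsewhere. If \( q \notin \supp \xi \), then
\begin{equation}\label{eq: one step}
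    \sum_{h \in H \smallsetminus \{0\}} u(\xi + h\mathbf{1}_q)
    = \Bigl( \bigl( 1 + \alpha(\beta)/\theta \bigr)^2 - 1 \Bigr) u(\xi)
    = \frac{23}{121} \, u(\xi) \leq \frac{u(\xi)}{5}.
\end{equation}

\subsection{Cylinders}

For \( S \subseteq P_B \) and a pair \( \xi \) with \( \supp \xi \subseteq S \), define the \emph{cylinder}
\[
    [S,\xi] \coloneqq \{ \Omega \in H^{P_B} \colon \Omega \text{ is closed and agrees with \( \xi \) on } S \}.
\]
Here \( \xi \) need not be closed, and the cylinder may be empty. Let \( \mathbb{P}_S \) be the probability measure on \( [S,0] \) proportional to \( w \), and let \( \mathbb{E}_S \) be its expectation. Then \( \mathbb{P}_\emptyset \) is the law of two independent copies of \( d\sigma \), and every \( \mathbb{P}_S \) is invariant under \( (\omega,\omega') \mapsto (\omega',\omega) \).

\begin{lemma}\label{lemma: shift}
    Let \( R \subseteq S \subseteq P_B \), and let \( \nu \) be a closed pair with \( \supp \nu \subseteq S \smallsetminus R \). Then \( \mathbb{P}_R([S,\nu]) \leq w(\nu) \). Moreover, if \( \Omega \sim \mathbb{P}_R \) is conditioned to lie in \( [S,\nu] \), then \( \Omega - \nu \sim \mathbb{P}_S \).
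\end{lemma}

\begin{proof}
    Both \( [S,0] \) and \( [S,\nu] \) are subsets of \( [R,0] \). As \( \nu \) is closed, adding \( \nu \) is a bijection from the first to the second, and it multiplies every activity by \( w(\nu) \). This gives the second claim, and also \( \mathbb{P}_R([S,\nu]) = w(\nu) \, \mathbb{P}_R([S,0]) \leq w(\nu) \).
\end{proof}

\section{Partitions into closed cylinders}\label{sec: partition}

The next lemma lists the possible outcomes when we reveal a pair at a plaquette \( p \), and then go on revealing faces of violated 3-cells until the revealed part is closed.

\begin{lemma}\label{lemma: partition}
    Let \( R \subseteq P_B \) and \( p \in P_B \). Then \( [R,0] \) is a disjoint union of cylinders \( [S_i,\nu_i] \), \( 0 \leq i \leq n \), such that
    \begin{enumerate}[label=(\arabic*)]
        \item \( R \cup \{p\} \subseteq S_i \) and \( \supp \nu_i \subseteq S_i \smallsetminus R \) for all \( i \), \label{item: sets}
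        \item \( \nu_0 = 0 \), and for \( i \geq 1 \) the set \( \supp \nu_i \) is connected and contains \( p \), \label{item: connected}
        \item \( \sum_{i \geq 1} u(\nu_i) \leq 1/5 \), and \label{item: mass}
        \item every \( \nu_i \) is closed. \label{item: closed}
    \end{enumerate}
\end{lemma}

\begin{proof}
    If \( p \in R \), take the single cylinder \( [R,0] \). Otherwise, start from the cylinders \( [R \cup \{p\}, h\mathbf{1}_p] \), \( h \in H \). They partition \( [R,0] \) and satisfy~\ref{item: sets} and~\ref{item: connected}, and~\ref{item: mass} holds by~\eqref{eq: one step}.

    Suppose that the current list contains a cylinder \( [S,\xi] \) with \( \xi \) not closed, and choose a 3-cell \( c \) in \( B \) with \( (d\xi)_c \neq 0 \). Some face of \( c \) belongs to \( \supp \xi \subseteq S \), so the faces of \( c \) outside \( S \) can be listed as \( q_1,\dots,q_k \) with \( 0 \leq k \leq 5 \). No \( \Omega \in [S,\xi] \) vanishes at all of these, since it would then agree with \( \xi \) on every face of \( c \) and would not be closed. Sorting by the first \( q_j \) at which \( \Omega \) is non-zero, and by the value there, we get
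    \begin{equation}\label{eq: split}
        [S,\xi] = \bigsqcup_{j=1}^{k} \ \bigsqcup_{h \in H \smallsetminus \{0\}} \bigl[ S \cup \{q_1,\dots,q_j\}, \ \xi + h\mathbf{1}_{q_j} \bigr].
    \end{equation}
    Replace \( [S,\xi] \) in the list by the cylinders on the right. This preserves~\ref{item: sets}. It preserves~\ref{item: connected}, because each \( q_j \) shares the 3-cell \( c \) with a plaquette of \( \supp \xi \). It preserves~\ref{item: mass}, because by~\eqref{eq: one step} the new values of \( u \) add up to at most \( k \, u(\xi)/5 \leq u(\xi) \).

    Each step replaces a cylinder by finitely many cylinders with strictly larger sets \( S \subseteq P_B \). The procedure therefore stops, and when it does, \ref{item: closed} holds.
\end{proof}

\section{Covariance and closed cylinders}\label{sec: covariance}

Let \( f_2 \) and \( P_2 \) be as in Theorem~\ref{theorem: main}. For a closed pair \( \Omega = (\omega,\omega') \), put
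\[
    F(\Omega) \coloneqq f_2(\omega) - f_2(\omega').
\]
We prove a version of Theorem~\ref{theorem: main} for all the measures \( \mathbb{P}_R \) at once, so that induction can be used.

\begin{proposition}\label{proposition: induction}
    Let \( R,A \subseteq P_B \), and let \( f \colon [R,0] \to \mathbb{C} \) depend only on the values of the pair on \( A \) and satisfy \( |f| \leq 1 \). Then
    \[
        \bigl| \mathbb{E}_R [ fF ] \bigr| \leq \frac{2}{5} \, \|f_2\|_\infty \sum_{p \in A} \theta^{\dist_B(p,P_2)} .
    \]
\end{proposition}

\begin{proof}
    We use induction on \( |A| \). If \( A = \emptyset \), then \( f \) is constant, and \( \mathbb{E}_R[F] = 0 \) because exchanging the two copies preserves \( \mathbb{P}_R \) and changes the sign of \( F \).

    Otherwise, pick \( p \in A \) and partition \( [R,0] \) as in Lemma~\ref{lemma: partition}. By Lemma~\ref{lemma: shift},
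    \begin{equation}\label{eq: decomposition}
        \mathbb{E}_R[fF] = \sum_{i=0}^n \mathbb{P}_R \bigl( [S_i,\nu_i] \bigr) \, \mathbb{E}_{S_i} \bigl[ f(\nu_i + \Omega) \, F(\nu_i + \Omega) \bigr].
    \end{equation}
    We divide the terms into two groups.

    Suppose first that \( \supp \nu_i \) is disjoint from \( P_2 \). Then \( F(\nu_i + \Omega) = F(\Omega) \). Since \( p \in S_i \), every \( \Omega \in [S_i,0] \) vanishes at \( p \), so on this set the function \( \Omega \mapsto f(\nu_i + \Omega) \) depends only on the values on \( A \smallsetminus \{p\} \). We may thus apply the induction hypothesis with \( S_i \) in place of \( R \). As the probabilities in~\eqref{eq: decomposition} sum to one, the total contribution of these terms has modulus at most
    \[
        \frac{2}{5} \, \|f_2\|_\infty \sum_{q \in A \smallsetminus \{p\}} \theta^{\dist_B(q,P_2)} .
    \]

    Suppose next that \( \supp \nu_i \) meets \( P_2 \). Then \( i \geq 1 \), and \( \nu_i \) is a closed pair whose support is connected, contains \( p \) and meets \( P_2 \). Hence \( \|\nu_i\| \geq \dist_B(p,P_2) \) by~\eqref{eq: dist}, and Lemma~\ref{lemma: shift} gives
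    \[
        \mathbb{P}_R \bigl( [S_i,\nu_i] \bigr) \leq w(\nu_i) = \theta^{\|\nu_i\|} u(\nu_i) \leq \theta^{\dist_B(p,P_2)} u(\nu_i).
    \]
    Since \( |fF| \leq 2\|f_2\|_\infty \) and \( \sum_{i \geq 1} u(\nu_i) \leq 1/5 \), the total contribution of these terms has modulus at most \( \frac25 \|f_2\|_\infty \, \theta^{\dist_B(p,P_2)} \). Adding the two bounds completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
    By scaling, we may assume that \( \|f_1\|_\infty = 1 \). Under \( \mathbb{P}_\emptyset \), the configurations \( \omega \) and \( \omega' \) are independent copies of \( d\sigma \), so
    \[
        \Cov \bigl( f_1(d\sigma), f_2(d\sigma) \bigr) = \mathbb{E}_\emptyset \bigl[ f_1(\omega) \bigl( f_2(\omega) - f_2(\omega') \bigr) \bigr].
    \]
    Now apply Proposition~\ref{proposition: induction} with \( R = \emptyset \), \( A = P_1 \) and \( f(\omega,\omega') = f_1(\omega) \).
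\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary: original}]
    Let \( D \coloneqq \dist_B(P_1,P_2) \geq 1 \). By symmetry, we may assume that \( m = |P_1| \). Then~\eqref{eq: main} bounds the modulus of the covariance by
    \[
        \frac25 \, m \Bigl( \frac{11}{30} \Bigr)^{D} \, \|f_1\|_\infty \|f_2\|_\infty \bigl( C_2 \alpha(\beta) \bigr)^{D}.
    \]
    Since \( \frac25 \cdot \frac{11}{30} < \frac{4}{15} \leq C_1 \), this gives~\eqref{eq: original}. If \( m \leq \frac23 (30/11)^D \), then \( \frac25 m (11/30)^D \leq \frac{4}{15} \leq C_1 \), and the factor \( m \) can be omitted. Finally, \eqref{eq: plaquettes} is the case \( m = 1 \), because \( |\tr \rho| \leq \dim \rho \).
\end{proof}

\section{The size of the supports}\label{sec: example}

The example is a long Wilson loop, computed through two disjoint surfaces.

\begin{proof}[Proof of Proposition~\ref{proposition: example}]
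    Here \( \rho(g) = (-1)^g \). Let \( Q \coloneqq [0,n] \times [0,1]^2 \times \{0\} \), and let \( B \) be any box containing the lattice points of \( Q \). Let \( P_1 \) consist of the \( n \) plaquettes in the bottom face \( [0,n] \times [0,1] \times \{0\}^2 \), and let \( P_2 \) consist of the remaining plaquettes on the surface of \( Q \). Put \( f_j(\omega) \coloneqq \prod_{p \in P_j} (-1)^{\omega_p} \). Modulo two, \( P_1 \) and \( P_2 \) have the same boundary, namely the loop \( \gamma \) around the bottom face. Therefore
    \[
        f_1(d\sigma) = f_2(d\sigma) = W \coloneqq \prod_{e \in \gamma} (-1)^{\sigma_e},
    \]
    and the covariance equals \( 1 - \mathbb{E}[W]^2 \).

    Let \( L \subseteq \gamma \) be the set of the \( n \) edges in \( [0,n] \times \{0\}^3 \). No plaquette contains two edges of \( L \), and each edge lies in at most six plaquettes. By~\eqref{eq: measure}, given \( \sigma \) outside \( L \), the signs \( (-1)^{\sigma_e} \), \( e \in L \), are therefore independent, with means of the form \( \tanh(2\beta k_e) \) where \( |k_e| \leq 6 \). Hence \( |\mathbb{E}[W]| \leq \tanh(12\beta)^n \), which proves the first claim.

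    Without the factor \( m \), the right-hand side of~\eqref{eq: original} is at most \( C_1 C_2 \alpha(\beta) \) for every \( n \). This is less than one when \( \beta \) is large, whereas the covariance tends to one as \( n \to \infty \).
\end{proof}

\end{document}
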